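\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem*{theo*}{Theorem}
\theoremstyle{definition}
\newtheorem{para}[prop]{}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{prop}

\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\ZZ}{\mathfrak{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\hdag}{{}^{\dag}}
\newcommand{\Spf}{\operatorname{Spf}}
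\newcommand{\res}{\operatorname{res}}

\title{Pole reduction implies holonomicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caro proved that an arithmetic $\D$-module which is overcoherent after any base change is holonomic, without assuming a Frobenius structure. We give a short proof of this theorem in its full generality. Overcoherence yields a functional equation which lowers the order of poles along a divisor. For the coordinate hyperplanes through a generic point, taking residues turns this equation into a differential system of finite rank.
\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
D'apr\`es un th\'eor\`eme de Caro, la surcoh\'erence apr\`es tout changement de base suffit \`a assurer l'holonomie, m\^eme sans structure de Frobenius. On en donne une preuve courte. Une \'equation fonctionnelle permet d'abaisser l'ordre des p\^oles le long d'un diviseur. Un calcul de r\'esidus en un point g\'en\'erique la transforme en un syst\`eme diff\'erentiel de rang fini.
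\end{abstract}

\tableofcontents

\section*{Introduction}

Berthelot's arithmetic $\D$-modules provide coefficients for the $p$-adic cohomology of varieties in characteristic $p$ (see the survey \cite{Ber02}). On a smooth $p$-adic formal scheme $\X$, they are modules over a sheaf $\D^\dag_{\X,\Q}$ of differential operators of infinite order, or over its variant $\D^\dag_{\X}(\hdag H)_\Q$ with overconvergent poles along a divisor $H$ of the special fibre. Two finiteness conditions refine coherence. A coherent module is \emph{holonomic} if its dual is concentrated in degree zero. It is \emph{overcoherent in $\X$} if its localisation along every divisor is still coherent over the original ring. The following result, Theorem 3.3.5 of \cite{Car16}, relates the two.

\begin{theo*}[Caro]
A $\D^\dag_{\X}(\hdag H)_\Q$-module which is overcoherent in $\X$ after any base change is $\D^\dag_{\X}(\hdag H)_\Q$-holonomic.
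\end{theo*}

For overcoherent modules with a Frobenius structure, holonomicity had been obtained by Caro and Tsuzuki \cite{CT12} from Kedlaya's semistable reduction theorem. Without Frobenius, it was known for modules whose \emph{dual} is overcoherent \cite{Car11}. The only proof of the theorem above that we know of is that of \cite{Car16}, which goes as follows. The quotient of the module by its largest holonomic submodule is, generically on its support, the direct image $u_+\F$ of a coherent module by a closed immersion. One restricts it to a transversal through a very general point, over an uncountable residue field, and identifies the result with a completed direct image of the fibre of $\F$. That fibre is not yet known to be finite dimensional, so two chapters are needed to establish base change and adjunction for non-coherent modules. A diagonal construction over all levels then bounds the fibre. The argument ends by re-entering the proof of the generic $\OO$-coherence theorem of \cite[\S3]{Car11}.

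The proof given here works directly with the localisation along a divisor $g=0$. It rests on two observations.
\begin{enumerate}
\item If the localisation is finitely generated, then every section $e$ satisfies an equation $g^{-n-1}e=Pg^{-n}e$, where the operator $P$ has no poles. After integration by parts, this becomes a statement about orders of poles, which we call \emph{pole reduction}. It passes from a module to a quotient $u_+\F$, and then to $\F$, simply by restricting functions.
\item If $g=0$ is the union of the coordinate hyperplanes through the generic point, then taking residues turns pole reduction into finitely many linear relations between derivatives of generators of $\F$. These relations hold at some finite level. At the generic point they can be differentiated, so they force finite rank at that level.
\end{enumerate}
We thus need no restriction to a transversal, no base change or adjunction isomorphism, no direct image of a non-coherent module and no generic freeness. No result of \cite{Car16} or of \cite[\S3]{Car11} is used. The foundational results that we quote are stated in \ref{rings}--\ref{kashiwara}, \ref{residue} and \ref{hol}.

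Several ideas come from earlier work. Dividing by the holonomic part and applying the Berthelot--Kashiwara theorem to what remains is Caro's strategy, and he too exploits noetherianity at finite level. The referee of \cite{Car16} suggested using Baire's theorem to shorten the study of the fibre (see Lemma 3.3.4 there). We apply it to the localisation instead, in the form of Grothendieck's factorisation argument. The equation in (1) is a weak form of Bernstein's functional equation \cite{Bern72}. For the opposite passage, from $b$-functions to finiteness of a $p$-adic localisation, see Bitoun and Bode \cite{BB}. The residue map is Cauchy's description of differential operators by kernels with poles, which we obtain from a presentation due to Berthelot \cite{Ber90}. The generic point is taken in the sense of Dwork.

\medskip

The text has three sections. The first deduces pole reduction from coherence of a localisation, and shows that it descends along closed immersions. The second draws the consequence of pole reduction at a generic point. The third recalls the basic properties of holonomicity, proves the theorem and extends it to complexes.

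\section*{Notation}

Throughout, $\V$ is a complete discrete valuation ring of characteristic $0$, with uniformiser $\pi$ and perfect residue field $k$ of characteristic $p>0$. Formal schemes $\X,\ZZ$ are smooth over $\V$, with special fibres $X,Z$. A \emph{base change} is a morphism $\V\to\V'$ of such rings. We then write $\X'=\X\times_{\Spf\V}\Spf\V'$, and $\E'$ for the module deduced from $\E$ by extending scalars to the corresponding sheaf of differential operators on $\X'/\V'$.

We write $E,F,G$ for the global sections of $\E,\F,\G$. Given local coordinates and a multi-index $\alpha$, we put $\partial^{[\alpha]}=\partial^\alpha/\alpha!$. The standard basis $\partial^{\langle\alpha\rangle_{(m)}}$ of the operators of level $m$ consists of non-zero integer multiples of the $\partial^{[\alpha]}$. The multi-index $(1,\dots,1)$ is written $\mathbf 1$.

\section{Localisation along a divisor and pole reduction}

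In this section $\X=\Spf A$ is affine and has local coordinates.

\subsection{Preliminaries: operators in local coordinates}

\begin{para}[Rings of operators]\label{rings}
We call $g\in A$ an \emph{equation} if its class modulo $\pi$ is not a zero divisor. It then defines a divisor $T$ of $X$, possibly empty, and we put
\begin{gather*}
O_\X(g)=\Gamma(\X,\OO_\X(\hdag T)_\Q),\qquad
D_\X(g)=\Gamma(\X,\D^\dag_\X(\hdag T)_\Q),\\
D_{\X,m}(g)=\Gamma(\X,\widehat{\mathcal B}^{(m)}_\X(T)\widehat\otimes_{\OO_\X}\widehat\D^{(m)}_\X)_\Q .
\end{gather*}
We omit $(g)$ when $g=1$. Thus $O_\X=A_\Q$, and $D_{\X,m}=(\widehat D^{(m)}_\X)_\Q$ with $\widehat D^{(m)}_\X=\Gamma(\X,\widehat\D^{(m)}_\X)$. We use the following facts from \cite[\S\S3.3--3.6, 4.2--4.3]{Ber96}.
\begin{enumerate}
\item[(a)] The rings $\widehat D^{(m)}_\X$ and $D_{\X,m}$ are noetherian.
\item[(b)] The $D_{\X,m}(g)$ are Banach algebras in which $g$ is invertible. The maps $D_{\X,m}\to D_{\X,m}(g)\to D_{\X,m+1}(g)$ are continuous, and $D_\X(g)=\varinjlim_m D_{\X,m}(g)$.
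\item[(c)] (Theorems A and B.) The functor $\Gamma(\X,-)$ is an exact equivalence from coherent $\D^\dag_\X(\hdag T)_\Q$-modules to finitely presented $D_\X(g)$-modules. The same holds for $\widehat\D^{(m)}_\X$ and $\widehat D^{(m)}_\X$.
\end{enumerate}
\end{para}

\begin{para}[Right action on functions]\label{right}
The coordinates identify functions with differential forms of top degree. This makes $O_\X(g)$ a \emph{right} $D_\X(g)$-module, on which an operator acts through its adjoint (see \cite[\S1]{Ber00}):
\[
b\cdot P={}^tP(b)=\sum_\alpha(-1)^{|\alpha|}\partial^{[\alpha]}(a_\alpha b)
\qquad\text{for } P=\sum_\alpha a_\alpha\partial^{[\alpha]} .
\]
The series converges at any level at which $b$ and $P$ are both defined. Functions act by multiplication, and $O_\X\cdot D_\X\subset O_\X$.
\end{para}

\begin{para}[Closed immersions]\label{kashiwara}
Write the coordinates as $x_1,\dots,x_r,y_1,\dots,y_s$, and let $u\colon\ZZ=V(x_1,\dots,x_r)\hookrightarrow\X$. In these coordinates the transfer bimodule is $D_\X/\sum_iD_\X x_i$. An operator of $D_\ZZ$ acts on it as right multiplication by any lift of the form $\sum_\alpha a_\alpha\partial_y^{[\alpha]}\in D_\X$; such a lift commutes with the $x_i$. The direct image of a coherent $\D^\dag_{\ZZ,\Q}$-module $\F$ is the coherent $\D^\dag_{\X,\Q}$-module with global sections
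\begin{equation}\label{uplus}
\Gamma(\X,u_+\F)=\Bigl(D_\X\Big/\sum_iD_\X x_i\Bigr)\otimes_{D_\ZZ}F .
\end{equation}
By the Berthelot--Kashiwara theorem \cite[5.3.3]{Ber02}, every coherent $\D^\dag_{\X,\Q}$-module supported in $Z$ has this form.
\end{para}

\subsection{A functional equation}

Fix a base change $\V\to\V'$ and an equation $g$ on $\X'$, with divisor $T$. By \ref{right}, $O_{\X'}(g)$ is a right module over $D_{\X'}(g)$, hence over $D_\X$.

\begin{defi}\label{polered}
A coherent $\D^\dag_{\X,\Q}$-module $\E$ has \emph{pole reduction along $g$} if for every $e\in E$ there is an integer $n\geq1$ such that
\begin{equation}\label{PR}
O_{\X'}\,g^{-n-1}\otimes e\ \subset\ O_{\X'}\,g^{-n}\otimes e
\qquad\text{in }\ O_{\X'}(g)\otimes_{D_\X}E .
\end{equation}
\end{defi}

\begin{lemm}\label{baire}
Let $(\Phi_m\colon B_m\to C_m)_{m\geq m_0}$ be a morphism of inductive systems of Banach spaces, all maps being continuous and linear. Suppose that $\varinjlim\Phi_m$ is surjective. Then for some $m$ the image of $C_{m_0}$ in $C_m$ is contained in $\Phi_m(B_m)$.
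\end{lemm}

\begin{proof}
The fibre products $B_m\times_{C_m}C_{m_0}$ are Banach spaces, and by hypothesis their images cover $C_{m_0}$. By Baire's theorem one of these images is not meagre. By Banach's theorem \cite[I, \S3.3, Th.~1]{Bou}, a continuous linear map of Banach spaces with non-meagre image is surjective.
\end{proof}

\begin{prop}\label{functional}
Let $\E$ be a coherent $\D^\dag_{\X,\Q}$-module. Suppose that $\E'(\hdag T)=\D^\dag_{\X'}(\hdag T)_\Q\otimes_{\D^\dag_{\X',\Q}}\E'$ is coherent over $\D^\dag_{\X',\Q}$. Then $\E$ has pole reduction along $g$.
\end{prop}

\begin{proof}
By \ref{rings}(c), the module of global sections of $\E'(\hdag T)$ is $M=D_{\X'}(g)\otimes_{D_\X}E$, and it is finitely generated over $D_{\X'}$. Let $e\in E$. Choose a finite presentation
\[
M=D_{\X'}(g)^q\Big/\sum_{l=1}^{q'}D_{\X'}(g)\,w_l
\]
in which $1\otimes e$ is the class of the first basis vector $\varepsilon$. Choose $v_1,\dots,v_c\in D_{\X'}(g)^q$ whose classes $\bar v_i$ generate $M$ over $D_{\X'}$. All the $v_i$ and $w_l$ come from some level $m_0$. For $m\geq m_0$, the maps
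\[
\Phi_m\colon (D_{\X',m})^c\oplus D_{\X',m}(g)^{q'}\longrightarrow D_{\X',m}(g)^q,
\qquad ((P_i),(R_l))\longmapsto\sum_iP_iv_i+\sum_lR_lw_l
\]
are continuous, and their limit is surjective.

The vectors $g^{-n}\varepsilon$, $n\geq1$, all lie in $D_{\X',m_0}(g)^q$. Lemma \ref{baire} therefore gives a single $m$ such that all the $g^{-n}\otimes e$ lie in $\sum_iD_{\X',m}\bar v_i$. This is a noetherian $D_{\X',m}$-module, so the increasing sequence of submodules $D_{\X',m}\cdot(g^{-n}\otimes e)$ is stationary. Hence there are $n\geq1$ and $P\in D_{\X'}$ with
\begin{equation}\label{bernstein}
g^{-n-1}\otimes e=Pg^{-n}\otimes e\qquad\text{in }M .
\end{equation}

For $a\in O_{\X'}$, apply to \eqref{bernstein} the map $M\to O_{\X'}(g)\otimes_{D_\X}E$ given by $R\otimes v\mapsto(a\cdot R)\otimes v$. We get $ag^{-n-1}\otimes e=(a\cdot P)g^{-n}\otimes e$, and $a\cdot P\in O_{\X'}$ by \ref{right}.
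\end{proof}

\begin{lemm}\label{descent}
In the situation of \ref{kashiwara}, suppose that the restriction $\bar g$ of $g$ to $\ZZ'$ is an equation. Let $\E$ and $\F$ be coherent modules on $\X$ and $\ZZ$, and let $\E\to u_+\F$ be an epimorphism. If $\E$ has pole reduction along $g$, then $\F$ has pole reduction along $\bar g$.
\end{lemm}

\begin{proof}
Restriction of functions $\rho\colon O_{\X'}(g)\to O_{\ZZ'}(\bar g)$ is a ring homomorphism, continuous at each level, which kills the $x_i$ and commutes with the $\partial_y^{[\alpha]}$. So it induces a right $D_\ZZ$-linear map on $O_{\X'}(g)/\sum_iO_{\X'}(g)x_i$. Using \eqref{uplus}, we obtain maps
\[
O_{\X'}(g)\otimes_{D_\X}E\longrightarrow
\Bigl(O_{\X'}(g)\Big/\sum_iO_{\X'}(g)x_i\Bigr)\otimes_{D_\ZZ}F\longrightarrow
O_{\ZZ'}(\bar g)\otimes_{D_\ZZ}F .
\]
Given $f\in F$, lift $1\otimes f$ to $e\in E$ by \ref{rings}(c). The composite sends $b\otimes e$ to $\rho(b)\otimes f$. Since $\rho(O_{\X'})=O_{\ZZ'}$, it carries the inclusion \eqref{PR} for $e$ to the same inclusion for $f$.
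\end{proof}

\section{Pole reduction at a generic point}

In this section $\ZZ=\Spf A$ is affine, non-empty and connected, with local coordinates $y_1,\dots,y_s$.

\subsection{Generic coordinate hyperplanes and residues}

\begin{para}[The generic point]\label{generic}
Let $\W$ be the completion of the local ring $A_{(\pi)}$, and let $L=\W[1/p]$. The ring $\W$ is a complete discrete valuation ring with uniformiser $\pi$ and residue field $k(Z)$. The classes of the $y_j$ form a $p$-basis of $k(Z)$. So the $\pi$-adic completion $\V'$ of $\W[y_1^{1/p^\infty},\dots,y_s^{1/p^\infty}]$ is a complete discrete valuation ring with uniformiser $\pi$, whose residue field is the perfect closure of $k(Z)$. In particular $\V\to\V'$ is a base change.

The monomials $y^\gamma$, with all $\gamma_j\in\mathbb Z[1/p]\cap[0,1)$, form a topological basis of $\V'$ over $\W$. Taking the coefficient of $1$ gives a $\W$-linear map
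\[
\lambda\colon\V'\to\W,\qquad\lambda(1)=1 .
\]
On $\ZZ'=\Spf(\V'\widehat\otimes_\V A)$ we put
\[
t_j=1\otimes y_j-y_j\otimes1,\qquad g=t_1\cdots t_s .
\]
Each $t_j$ differs from the coordinate $1\otimes y_j$ by a constant. Hence the $t_j$ are local coordinates on $\ZZ'/\V'$, with the same derivations $\partial_j$, and $g$ is an equation.
\end{para}

\begin{para}[The residue map]\label{residue}
Berthelot computed the overconvergent functions along a relative normal crossing divisor \cite[4.3.2]{Ber90}. In our situation his result says that $D_{\ZZ'}\to O_{\ZZ'}(g)$, $P\mapsto P(g^{-1})$, is surjective with kernel $\sum_jD_{\ZZ'}\partial_jt_j$. Passing to adjoints, the map $P\mapsto g^{-1}\cdot P$ is surjective with kernel $\sum_jt_j\partial_jD_{\ZZ'}$. This kernel lies in $\sum_jt_jD_{\ZZ'}$, so there is a right $D_{\ZZ'}$-linear map
\[
\res\colon O_{\ZZ'}(g)\longrightarrow D_{\ZZ'}\Big/\sum_jt_jD_{\ZZ'},\qquad\res(g^{-1})=1 .
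\]
Since $g^{-1}\cdot\partial^{[\beta]}=(-1)^{|\beta|}\partial^{[\beta]}(t^{-\mathbf 1})=t^{-\beta-\mathbf 1}$, we have
\begin{equation}\label{cauchy}
\res(a\,t^{-\beta-\mathbf 1})=\partial^{[\beta]}a=\sum_{\alpha\leq\beta}\partial^{[\beta-\alpha]}(a)\,\partial^{[\alpha]}
\qquad(a\in O_{\ZZ'},\ \beta\in\N^s).
\end{equation}
\end{para}

\subsection{Generic finiteness at a finite level}

\begin{prop}\label{finite}
Take $\V'$ and $g$ as in \ref{generic}. Let $\F$ be a coherent $\D^\dag_{\ZZ,\Q}$-module with pole reduction along $g$. Then there exist $m$ and a coherent $\widehat\D^{(m)}_\ZZ$-module $\G$ without $p$-torsion such that $\F\simeq\D^\dag_{\ZZ,\Q}\otimes_{\widehat\D^{(m)}_\ZZ}\G$ and such that $\G/\pi\G$ is $\OO_Z$-coherent on a dense open subset of $Z$.
\end{prop}

\begin{proof}
The case $s=0$ is trivial, so let $s\geq1$. Choose a finite presentation of $F$, with generators $f_1,\dots,f_q$. For $m$ large, the same matrix presents a $D_{\ZZ,m}$-module $F_m$ and a $D_{\ZZ',m}$-module $F'_m$. We have $F'=D_{\ZZ'}\otimes_{D_\ZZ}F=\varinjlim_mF'_m$.

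\medskip
\emph{Step 1: finitely many relations.}
Let $n_i$ be an integer given by \ref{polered} for $f_i$, and let $\beta\in\{0,\dots,n_i\}^s$. Then $t^{-\beta-\mathbf 1}\in O_{\ZZ'}g^{-n_i-1}$, so $t^{-\beta-\mathbf 1}\otimes f_i=ag^{-n_i}\otimes f_i$ for some $a\in O_{\ZZ'}$. Apply the map
\[
\res\otimes\mathrm{id}\colon O_{\ZZ'}(g)\otimes_{D_\ZZ}F\longrightarrow F'\Big/\sum_jt_jF' .
\]
By \eqref{cauchy} we get
\begin{equation}\label{relations}
\partial^{[\beta]}f_i\ \in\sum_{\alpha\in\{0,\dots,n_i-1\}^s}O_{\ZZ'}\,\partial^{[\alpha]}f_i+\sum_jt_jF'
\qquad\text{for all }\beta\in\{0,\dots,n_i\}^s .
\end{equation}
There are finitely many pairs $(i,\beta)$. So we can fix $m$ such that \eqref{relations} holds with $F'_m$ in place of $F'$. Let $G=\sum_i\widehat D^{(m)}_\ZZ f_i\subset F_m$, and let $\G$ be the associated coherent sheaf. It has no $p$-torsion and it induces $\F$.

\medskip
\emph{Step 2: the relations at the generic point.}
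Let $G_\eta$ be the $\pi$-adic completion of $A_{(\pi)}\otimes_AG$. It is a complete torsion-free $\W$-module, so $N=G_\eta[1/p]$ is a Banach space over $L$. Let $\iota\colon F_m=G[1/p]\to N$ be the canonical map. By the quotient rule and continuity, the $\partial_j$ extend to $L$ and to $N$. They satisfy the Leibniz rule and commute with $\iota$.

Put $G'=\widehat D^{(m)}_{\ZZ'}\otimes_{\widehat D^{(m)}_\ZZ}G$, so that $G'[1/p]=F'_m$. For every $l$ we have $\widehat D^{(m)}_{\ZZ'}/\pi^l=\V'\otimes_\V\widehat D^{(m)}_\ZZ/\pi^l$, hence $G'/\pi^l=\V'\otimes_\V G/\pi^l$. Consider the compatible maps
\[
G'/\pi^l\longrightarrow G_\eta/\pi^l,\qquad c\otimes v\longmapsto\lambda(c)\,\iota(v).
\]
They define a map $G'\to G_\eta$, hence an additive map $\mu\colon F'_m\to N$. The same formula, with $A$ in place of $G$, defines $\mu_0\colon O_{\ZZ'}\to L$. We have
\[
\mu(t_jF'_m)=0,\qquad\mu(a\cdot(1\otimes v))=\mu_0(a)\,\iota(v)\qquad(a\in O_{\ZZ'},\ v\in F_m).
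\]
Both identities can be checked modulo $\pi^l$ on elementary tensors. There the first is the equality $\lambda(y_jc)=y_j\lambda(c)$, and the second is the definition. Applying $\mu$ to \eqref{relations}, we find that for every $i$ and every $\beta\in\{0,\dots,n_i\}^s$, the vector $\iota(\partial^{[\beta]}f_i)$ lies in the finite dimensional space
\[
N_0=\sum_i\ \sum_{\alpha\in\{0,\dots,n_i-1\}^s}L\,\iota(\partial^{[\alpha]}f_i).
\]

\medskip
\emph{Step 3: $N=N_0$.}
By Step 2 and the Leibniz rule, $N_0$ is stable under the $\partial_j$. It contains the $\iota(f_i)$, hence all the $\iota(\partial^{\langle\alpha\rangle_{(m)}}f_i)$ for $\alpha\in\N^s$. These generate $G_\eta/\pi^l$ over $\W$ for every $l$, so $N_0$ is dense in $N$. A finite dimensional subspace is closed, so $N=N_0$.

\medskip
\emph{Step 4: conclusion.}
Put $\bar G=G/\pi G$ and $\bar A=A/\pi A$. A $k(Z)$-linearly independent family in $k(Z)\otimes_{\bar A}\bar G=G_\eta/\pi$ lifts to an $L$-linearly independent family in $N$. So $k(Z)\otimes_{\bar A}\bar G$ is finite dimensional. Choose a finite subset $\Sigma$ of $\bar G$ which spans it and contains the classes of the $f_i$.

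For a suitable non-zero $h\in\bar A$, the finitely many elements $\partial^{\langle\alpha\rangle_{(m)}}v$, with $v\in\Sigma$ and $\alpha\in\{0,\dots,p^m\}^s$, lie in the $\bar A_h$-span of $\Sigma$ in $\bar G_h$. By the Leibniz formula, this span is stable under these operators $\partial^{\langle\alpha\rangle_{(m)}}$. Together with $\bar A_h$, they generate the ring of operators of level $m$ \cite[2.2.5]{Ber96}. As the span contains the $f_i$, it is all of $\bar G_h$. Thus $\G/\pi\G$ is $\OO_Z$-coherent where $h$ is invertible.
\end{proof}

\section{Holonomicity of overcoherent modules}

Let $\X$ be a smooth formal $\V$-scheme and $H$ a divisor of $X$. Treating the connected components separately, we suppose $X$ of pure dimension $d$.

\subsection{Reminders on holonomicity and overcoherence}

\begin{para}[Holonomicity]\label{hol}
The dual of a coherent $\D^\dag_\X(\hdag H)_\Q$-module $\E$ is the complex
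\[
\DD(\E)=\mathbb R\mathcal Hom_{\D^\dag_\X(\hdag H)_\Q}\bigl(\E,\D^\dag_\X(\hdag H)_\Q\bigr)\otimes_{\OO_\X}\omega_\X^{-1}[d],
\]
which has coherent cohomology \cite{Vir00}. The module $\E$ is \emph{holonomic} if $\HH^j\DD(\E)=0$ for $j\neq0$ \cite[2.10]{Car11}. We use the following standard facts. In (b)--(e) the divisor $H$ is empty. For (b)--(d) see \cite[\S\S1--2]{Car11}, which extends results of Berthelot and Virrion to modules without Frobenius structure.
\begin{enumerate}
\item[(a)] A coherent $\D^\dag_\X(\hdag H)_\Q$-module which vanishes outside $H$ is zero \cite[4.3.12]{Ber96}. Hence holonomicity can be checked outside $H$.
\item[(b)] For $\E$ coherent, $\HH^j\DD(\E)=0$ unless $-d\leq j\leq0$, and $\HH^0\DD(\E)$ is holonomic. Moreover $\DD\DD(\E)\simeq\E$, so the dual of a holonomic module is a holonomic module.
\item[(c)] Coherent submodules, coherent quotients and extensions of holonomic modules are holonomic.
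\item[(d)] Let $\G$ be a coherent $\widehat\D^{(m)}_\X$-module without $p$-torsion. If the characteristic variety of $\G/\pi\G$ has dimension at most $d$, then $\D^\dag_{\X,\Q}\otimes_{\widehat\D^{(m)}_\X}\G$ is holonomic. This applies when $\G/\pi\G$ is $\OO_X$-coherent, since that variety then lies in the zero section.
\item[(e)] If $u$ is a closed immersion of smooth formal schemes, then $u_+$ is exact on coherent modules and commutes with $\DD$ \cite{Vir04}. Hence it preserves holonomicity.
\end{enumerate}
\end{para}

\begin{defi}[{\cite[3.2.1]{Car16}}]\label{overcoh}
An object $\E$ of $D^{\mathrm b}_{\mathrm{coh}}(\D^\dag_\X(\hdag H)_\Q)$ is \emph{overcoherent in $\X$} if, for every divisor $T$ of $X$, the localisation
\[
\E(\hdag T)=\D^\dag_\X(\hdag(H\cup T))_\Q\otimes_{\D^\dag_\X(\hdag H)_\Q}\E
\]
belongs to $D^{\mathrm b}_{\mathrm{coh}}(\D^\dag_\X(\hdag H)_\Q)$. It is so \emph{after any base change} if $\E'$ is overcoherent in $\X'$ for every base change $\V\to\V'$.
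\end{defi}

These properties pass to open subsets, because a divisor of an open subset of $X'$ extends to $X'$ by taking its closure.

\subsection{Proof of the theorem}

\begin{theo}\label{main}
Every coherent $\D^\dag_\X(\hdag H)_\Q$-module $\E$ which is overcoherent in $\X$ after any base change is holonomic.
\end{theo}

\begin{proof}
By \ref{hol}(a) we may suppose that $H$ is empty and that $\X$ is affine. Let $Z$ be the union of the supports of the coherent modules $\HH^j\DD(\E)$ for $-d\leq j<0$, with its reduced structure. It is closed. By \ref{hol}(b), $\E$ is holonomic on an open subset if and only if that subset does not meet $Z$. Suppose that $Z$ is not empty.

\medskip
\emph{Step 1: removing a holonomic part.}
By \ref{hol}(b) there is a truncation morphism $\DD(\E)\to\HH^0\DD(\E)$, and it is an isomorphism outside $Z$. Its dual is a morphism
\[
\varphi\colon\DD(\HH^0\DD(\E))\longrightarrow\E
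\]
whose source is a holonomic module. The cokernel of $\varphi$ is coherent and supported in $Z$.

As $k$ is perfect, $Z$ has a smooth closed point. Replace $\X$ by a small affine neighbourhood of it. We may then suppose that $Z$ is connected, and that $\X$ has coordinates $x_1,\dots,x_r,y_1,\dots,y_s$ such that $Z$ is the special fibre of $\ZZ=V(x_1,\dots,x_r)$. The cases $r=0$ and $s=0$ are allowed. By \ref{kashiwara}, $\operatorname{coker}\varphi\simeq u_+\F$ for a coherent $\D^\dag_{\ZZ,\Q}$-module $\F$.

\medskip
\emph{Step 2: $\F$ is generically holonomic.}
Let $\V'$ be the ring attached to $\ZZ$ in \ref{generic}, and let $\tau_j\in\V'$ be the image of $y_j|_\ZZ$. On $\X'$, put $g=\prod_j(y_j-\tau_j)$. This is a product of coordinates, hence an equation. Its restriction $\bar g$ to $\ZZ'$ is the equation of \ref{generic}.

By the hypothesis and Proposition \ref{functional}, $\E$ has pole reduction along $g$. By Lemma \ref{descent}, $\F$ has pole reduction along $\bar g$. By Proposition \ref{finite} and \ref{hol}(d), $\F$ is holonomic on a dense open subset of $Z$.

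\medskip
\emph{Step 3: conclusion.}
By \ref{hol}(e), $\operatorname{coker}\varphi$ is holonomic on an open subset of $X$ which meets $Z$. By \ref{hol}(c), the image of $\varphi$ is holonomic, and then so is $\E$ on that open subset. This contradicts the definition of $Z$.
\end{proof}

\begin{rema}
The hypothesis enters only through Proposition \ref{functional}, whose proof needs only that $D_{\X'}(g)\otimes_{D_\X}E$ be finitely generated over $D_{\X'}$. It is used only for normal crossing divisors on affine open subsets, and only for the base changes of \ref{generic}.
\end{rema}

\subsection{Application: complexes}

\begin{coro}\label{complexes}
If $\E\in D^{\mathrm b}_{\mathrm{coh}}(\D^\dag_\X(\hdag H)_\Q)$ is overcoherent in $\X$ after any base change, then every $\HH^j(\E)$ is holonomic.
\end{coro}

\begin{proof}
By \ref{hol}(a) we may suppose $H$ empty. The extension from $\D^\dag_{\X,\Q}$ to $\D^\dag_{\X',\Q}$ is flat. Indeed, on affine open subsets and at each level, it comes from a map of complete noetherian rings which is flat modulo every power of $\pi$ (see \cite[\S3.2]{Ber96}). The extension from $\D^\dag_{\X',\Q}$ to $\D^\dag_{\X'}(\hdag T)_\Q$ is flat too \cite[\S4.3]{Ber96}. So base change and localisation commute with $\HH^j$, and Theorem \ref{main} applies to each $\HH^j(\E)$.
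\end{proof}

\begin{rema}
Caro deduces from the theorem that overholonomicity after any base change can be tested on cohomology modules \cite[3.4.5]{Car16}. That deduction uses only the statement of the theorem, so it applies unchanged.
\end{rema}

\begin{thebibliography}{Bern72}

\bibitem[BB]{BB}
T.~Bitoun and A.~Bode, \emph{Extending meromorphic connections to coadmissible $\widehat{\D}$-modules}, arXiv:1812.05000.

\bibitem[Bern72]{Bern72}
I.~N.~Bernstein, \emph{The analytic continuation of generalized functions with respect to a parameter}, Funct. Anal. Appl. \textbf{6} (1972), 273--285.

\bibitem[Ber90]{Ber90}
P.~Berthelot, \emph{Cohomologie rigide et th\'eorie des $\D$-modules}, in $p$-adic analysis (Trento, 1989), Lecture Notes in Math. \textbf{1454}, Springer, 1990, 80--124.

\bibitem[Ber96]{Ber96}
P.~Berthelot, \emph{$\D$-modules arithm\'etiques I. Op\'erateurs diff\'erentiels de niveau fini}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{29} (1996), 185--272.

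\bibitem[Ber00]{Ber00}
P.~Berthelot, \emph{$\D$-modules arithm\'etiques II. Descente par Frobenius}, M\'em. Soc. Math. Fr. \textbf{81} (2000).

\bibitem[Ber02]{Ber02}
P.~Berthelot, \emph{Introduction \`a la th\'eorie arithm\'etique des $\D$-modules}, Ast\'erisque \textbf{279} (2002), 1--80.

\bibitem[Bou]{Bou}
N.~Bourbaki, \emph{Espaces vectoriels topologiques, chapitres 1 \`a 5}, Masson, 1981.

\bibitem[Car11]{Car11}
D.~Caro, \emph{Holonomie sans structure de Frobenius et crit\`eres d'holonomie}, Ann. Inst. Fourier \textbf{61} (2011), 1437--1454.

\bibitem[Car16]{Car16}
D.~Caro, \emph{La surcoh\'erence entra\^ine l'holonomie}, Bull. Soc. Math. France \textbf{144} (2016), 429--475. Statement numbers refer to arXiv:1103.1579.

\bibitem[CT12]{CT12}
D.~Caro and N.~Tsuzuki, \emph{Overholonomicity of overconvergent $F$-isocrystals over smooth varieties}, Ann. of Math. (2) \textbf{176} (2012), 747--813.

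\bibitem[Vir00]{Vir00}
A.~Virrion, \emph{Dualit\'e locale et holonomie pour les $\D$-modules arithm\'etiques}, Bull. Soc. Math. France \textbf{128} (2000), 1--68.

\bibitem[Vir04]{Vir04}
A.~Virrion, \emph{Trace et dualit\'e relative pour les $\D$-modules arithm\'etiques}, in Geometric aspects of Dwork theory, de Gruyter, 2004, 1039--1112.

\end{thebibliography}

\end{document}
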